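# Circular Pattern Matching with k Mismatches: Faster Reporting and a Tight Lower Bound for Decision

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given a text of length $n$ and a pattern of length $m$, we must report all positions where some rotation of the pattern occurs with at most $k$ mismatches. The best known running time is $O(\min\{nk,\ n+nk^3/m\})$. We give a deterministic $O(m)$-space algorithm that is never slower, and is polynomially faster whenever $m^{1/3+\varepsilon}\le k\le m^{1-\varepsilon}$. For $k=\sqrt m$, the time drops from $O(nm^{1/2})$ to $\tilde O(nm^{1/6})$. We also prove that, under the Orthogonal Vectors Hypothesis, deciding whether an occurrence exists takes $(nk^2/m)^{1-o(1)}$ time, even for binary strings. This matches the known decision algorithm.

## 1. Introduction

Let $T$ be a text of length $n$ and $P$ a pattern of length $m$, and let $1\le k\le m\le n$. Intervals are sets of integers. Extend the pattern periodically by $P[j]=P[j\bmod m]$ for $j\in\mathbb Z$, and put

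$$W_p=[p,p+m),\qquad H(p,d)=|\{i\in W_p: T[i]\ne P[i+d]\}|.$$

We call $W_p$ a *window* and $d$ a *diagonal*. A start $p\in[0,n-m]$ is an *occurrence* if $H(p,d)\le k$ for some $d$. Equivalently, $T[p..p+m)$ is within Hamming distance $k$ of a rotation of $P$. The *reporting* problem asks for all occurrences. The *decision* problem asks whether there is one.

We use the word RAM, with letters that are integers of size $n^{O(1)}$. Space means working space, and $\tilde O$ hides factors polylogarithmic in $m$.

### Previous results

- Charalampopoulos, Kociumaka, Pissis, Radoszewski, Rytter, Straszyński, Waleń and Zuba [1] solved reporting in $O(\min\{nk,\ n+nk^4/m\})$ time and $O(m)$ space.
- Charalampopoulos, Kociumaka, Radoszewski, Pissis, Rytter, Waleń and Zuba [2] improved the second bound to $O(n+nk^3/m)$. The conference version has an extra factor $\log\log k$ in the last term.
- The same paper [2] solves decision in $O(n+(n/m)k^2\log k/\log\log k)$ time. For unbounded $k$, it gives an $n^{3/2-o(1)}$ lower bound conditional on the hardness of binary jumbled indexing.

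To my knowledge, these are the best bounds to date.

### New results

**Theorem 1.** Let $M=m+k^2$, $\lambda=\min\{k,\lceil m/k\rceil\}$ and $\Lambda=\log_2(2\lambda)$. Reporting can be solved deterministically in $O(m)$ space and time

$$O\!\left(\frac nm\Big(M+\min\big\{k^3,\ k(M\Lambda)^{2/3},\ M\sqrt{\lambda\Lambda}\big\}\Big)\right).$$

Since $M\lambda=O(mk)$, this is always $O(\min\{nk,\ n+nk^3/m\})$. Omitting logarithmic factors, the comparison is as follows.

| Range of $k$ | Best previous [1, 2] | Theorem 1 |
|---|---|---|
| $k\le m^{1/3}$ | $n$ | $n$ |
| $m^{1/3}\le k\le m^{1/2}$ | $nk^3/m$ | $nk/m^{1/3}$ |
| $m^{1/2}\le k\le m^{3/5}$ | $nk$ | $nk^{7/3}/m$ |
| $m^{3/5}\le k\le m$ | $nk$ | $nk^{3/2}/m^{1/2}$ |

Let $k^*=\min_{p,d}H(p,d)$ be the distance of the best match. Thresholds close to $k^*$ allow a better bound.

**Theorem 2.** Let $\Delta=\max\{0,k-k^*\}$. Reporting can be solved deterministically in $\tilde O((\Delta+1)(n+nk^2/m))$ time, without knowing $\Delta$.

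The Orthogonal Vectors Hypothesis (OVH) says that for every $\delta>0$ there is a $c$ such that no $O(z^{2-\delta})$-time algorithm decides whether two sets of $z$ vectors in $\{0,1\}^{\lceil c\log z\rceil}$ contain an orthogonal pair. It follows from the Strong Exponential Time Hypothesis [9]. It is not affected by the recent refutation of the 3SUM and APSP hypotheses [10].

**Theorem 3.** Assume OVH. Fix rationals $1\le\mu<2$ and $\nu\ge\mu$, and fix $\varepsilon>0$. No algorithm solves decision in time $O((nk^2/m)^{1-\varepsilon})$ on binary instances with $m=k^{\mu+o(1)}$ and $n=k^{\nu+o(1)}$. This holds even under the promise $k\le k^*$.

For $k\le\sqrt m$, the decision algorithm of [2] already runs in near-linear time. So Theorem 3 has the following consequences under OVH, up to subpolynomial factors.

- The decision algorithm of [2] is optimal, and so is Theorem 2 for $\Delta=0$.
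- For unbounded $k$, the lower bound is $n^2$, compared with $n^{3/2}$ in [2].
- For $k\ge m^{1/2+\varepsilon}$, the circular problem is polynomially harder than ordinary $k$-mismatch matching, which takes $\tilde O(n+nk/\sqrt m)$ time [8].

Whether reporting is always possible in $\tilde O(n+nk^2/m)$ time remains open.

### Approach and credit

As in [1, 2], which build on [3, 7], the hard case has both strings close to one periodic string. There $H(p,d)=a(p)+b(p+d)-c(p,d)$. The terms $a$ and $b$ count deviations from the period in the text and the pattern, and $c$ corrects for aligned deviations. Section 4 is a variant of this known reduction, proved in the form needed here.

The new part is the treatment of that case. Because the pattern is cyclic, $b$ can be compressed to a sequence of length $O(k)$ whose consecutive values differ by at most one, and the compression preserves diagonals. Moreover, the sublevel sets of this sequence have only $O(k)$ boundary points in total, and few diagonals have a large correction. These two facts let us choose, level by level, between convolution and enumeration, in the spirit of Abrahamson [4].

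## 2. Tools

We use three standard primitives.

- If two sets of integers each lie in an interval of length $O(N)$, one convolution counts the representations of every element of their difference set. It takes $O(N\log 2N)$ time and $O(N)$ space.
- Longest common extension queries, forwards and backwards, take $O(1)$ time after linear preprocessing.
- With a difference array, an interval can be *marked* in $O(1)$ time. One final scan lists the union of the marked intervals.

We also use two results of Charalampopoulos, Kociumaka and Wellnitz on ordinary, non-circular matching.

**Fact 4** ([3]; part (b) is Theorem 3.1 of the arXiv version). Let $K,S$ be strings with $|K|\le|S|$, and let $1\le\kappa\le|K|$.

(a) The $\kappa$-mismatch occurrences of $K$ in $S$ can be computed deterministically in $O(|S|+(|S|/|K|)\kappa^2\log\log(\kappa+3))$ time.

(b) If there are more than $576\,\kappa|S|/|K|$ of them, then there is a primitive string $Q$ with $|Q|\le|K|/(128\kappa)$ such that $K$ differs from $Q^\infty[0..|K|)$ in fewer than $2\kappa$ positions.

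## 3. The threshold problem

An instance of the *threshold problem* consists of:

- intervals $U,V$ with $|V|\le|U|=N$;
- a function $B:V\to\mathbb Z$ with $|B(v+1)-B(v)|\le1$;
- a function $\gamma:V-U\to\mathbb Z_{\ge0}$ and an integer $\theta$.

Its *size* is $N$ and its *weight* is $w=\sum_{\delta\in V-U}\gamma(\delta)$. The task is to compute

$$\{u\in U:\ \exists v\in V\ \text{ with }\ \gamma(v-u)>0\ \text{ and }\ B(v)\le\theta+\gamma(v-u)\}.$$

**Lemma 5.** For $\Lambda\ge\log_2(2N)$, the threshold problem can be solved in $O(N)$ space and time

$$O\big(N+N\min\{w,\ w^{1/3}\Lambda^{2/3},\ \sqrt{N\Lambda}\}\big).$$

*Proof.* Assume $w>0$, since otherwise the answer is empty. For each level $\ell\ge1$ let

$$A_\ell=\{\delta:\gamma(\delta)=\ell\},\qquad S_\ell=\{v\in V:B(v)\le\theta+\ell\}.$$

The answer is $U\cap\bigcup_\ell(S_\ell-A_\ell)$.

Let $s_\ell=|A_\ell|$. Let $t_\ell$ be the number of $v$ with $\{B(v),B(v+1)\}=\{\theta+\ell,\theta+\ell+1\}$. These are exactly the places where membership in $S_\ell$ changes, so $S_\ell$ is a union of at most $t_\ell+1$ intervals. Each $v$ counts towards at most one level. Hence

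$$\sum_\ell t_\ell\le N,\qquad \sum_\ell s_\ell\le2N,\qquad\sum_\ell\ell s_\ell=w. \tag{1}$$

Ignore the levels with $\theta+\ell<\min B$. For each $\delta$ whose level satisfies $\theta+\ell\ge\max B$, mark $U\cap(V-\delta)$. The remaining levels are fewer than $N$ consecutive integers. Bucketing therefore yields their sets $A_\ell$ and the interval representations of their sets $S_\ell$ in $O(N)$ total time.

Process each remaining level by the cheaper of two methods: mark at most $s_\ell(t_\ell+1)$ intervals, or compute $S_\ell-A_\ell$ by convolution. The total time is $O(N+\Sigma)$, where

$$\Sigma=\sum_\ell\min\{s_\ell t_\ell,\ N\Lambda\}.$$

We bound $\Sigma$ in three ways. First, (1) gives $\Sigma\le Nw$.

Second, the inequality $\min\{x,y\}\le\sqrt{xy}$ and Cauchy–Schwarz give

$$\Sigma\le\sqrt{N\Lambda}\sum_\ell\sqrt{s_\ell t_\ell}\le N\sqrt{2N\Lambda}.$$

Third, take a real $\tau>0$. The levels $\ell\le\tau$ contribute at most $\tau N\Lambda$. The other levels satisfy $\sum_{\ell>\tau}s_\ell\le w/\tau$, so by the same inequalities they contribute at most $N\sqrt{\Lambda w/\tau}$. Choosing $\tau=(w/\Lambda)^{1/3}$ gives $\Sigma\le2Nw^{1/3}\Lambda^{2/3}$. ∎

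## 4. Reduction to nearly periodic strings

If $m<8$, brute force takes $O(n)$ time. Otherwise let $L=\lfloor m/8\rfloor$ and split the starts into $O(n/m)$ batches of at most $L$ consecutive positions. We process each batch separately.

Fix a batch and renumber positions so that its starts are $[0,L')$ with $L'\le L$. Restrict $T$ to $[0,L'+m-1)$. By the deterministic alphabet reduction in [1, Section 6], which takes $O(n)$ total time and $O(m)$ space, we may assume that letters lie in $[0,\sigma)$ with $2\le\sigma=O(m)$.

Every window of the batch contains the *core* $C=[L,m)$, and $|C|\ge7m/8$.

### 4.1 Candidate diagonals

**Lemma 6** (cf. [1, 6]). After $O(m)$ preprocessing, for any given $d$, all starts $p$ with $H(p,d)\le k$ can be marked in $O(k)$ time.

*Proof.* Use longest common extension queries to list the first $k+1$ mismatches of diagonal $d$ at positions $\ge L$, and the last $k+1$ at positions $<L$. If a side has fewer, list them all.

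A window containing an unlisted mismatch also contains $k+1$ listed ones. So $H(p,d)\le k$ if and only if $W_p$ contains at most $k$ listed mismatches. This count changes at $O(k)$ values of $p$, which we obtain in order by merging the two lists. ∎

Let $e(d)=|\{i\in C:T[i]\ne P[i+d]\}|$. The values $e(0),\dots,e(m-1)$ are the Hamming distances of $K=T[L..m)$ at the $m$ alignments in $S=P[L..2m-1)$.

**Lemma 7.** In $O(m)$ space we can compute a set $\mathcal D\subseteq[0,m)$ that contains every $d\in[0,m)$ with $e(d)\le k$ and no $d$ with $e(d)>2k$. The time is $O(m)$ if $k\le m^{2/5}$, and $\tilde O(m)$ otherwise.

*Proof.* For $k\le m^{2/5}$, use Fact 4(a).

Otherwise we use alphabet projections, following Karloff [5]. For each of the first $2\lceil\log_2\sigma\rceil$ primes $\pi$, reduce all letters modulo $\pi$ and compute the distances at all alignments with $\pi$ convolutions. This takes $\tilde O(m)$ time in total.

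Two distinct letters collide for at most $\log_2\sigma$ primes, which is at most half of those used. So the average distance at alignment $d$ lies between $e(d)/2$ and $e(d)$. Keep $d$ if this average is at most $k$. ∎

Every occurrence has a witnessing diagonal in $\mathcal D$. If $|\mathcal D|\le3000k$, Lemma 6 finishes the batch in $O(m+k^2)$ time.

Assume from now on that $|\mathcal D|>3000k$. Then $2k\le|K|$ and $576\cdot2k\cdot|S|/|K|\le576\cdot2k\cdot16/7<3000k$. Fact 4(b) with $\kappa=2k$ gives a primitive string $Q$ of length

$$q\le |K|/(256k)$$

such that $K$ differs from a prefix of $Q^\infty$ in fewer than $4k$ positions.

We can find $Q$ in $O(m)$ time. Take $9k$ disjoint blocks of $K$, each of length $\lfloor|K|/(9k)\rfloor\ge2q$, and compute their smallest periods. More than half of the blocks contain no deviation from $Q^\infty$. By primitivity and the Fine–Wilf lemma, these have smallest period exactly $q$. So a majority vote gives $q$. A majority vote in each residue class modulo $q$ then gives the letters of $Q$.

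Define $R[i]=Q[(i-L)\bmod q]$ for $i\in\mathbb Z$. Since $Q$ is primitive,

$$q\nmid\delta\ \Longrightarrow\ \{i:R[i]\ne R[i+\delta]\}\text{ is a nonempty }q\text{-periodic set.} \tag{2}$$

### 4.2 Aligning the periods

Split $\mathcal D$ into at most 16 nonempty groups, each lying in an interval of length $L$. Process each group $\mathcal G$ separately. Rotating $P$ by $\min\mathcal G$ does not change the occurrences, so we may assume $0\in\mathcal G\subseteq[0,L)$.

**Goal for the group.** Mark every start $p$ with $H(p,d)\le k$ for some $d\in\mathcal G$, and mark only occurrences.

Define the sets of deviations

$$I=\{i:T[i]\ne R[i]\},\qquad J=\{j\in\mathbb Z:P[j]\ne R[j]\}.$$

We have $|I\cap C|\le4k$. Since $e(0)\le2k$, we also have $|J\cap C|\le6k$.

Every $d\in\mathcal G$ is a multiple of $q$. Indeed, the equalities $R[i]=T[i]=P[i+d]=R[i+d]$ hold for all but $4k+2k+6k=12k$ positions $i\in[L,m-L)$. This interval has length at least $3m/4\ge192kq$, so (2) forces $q\mid d$.

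Let $a(p)=|I\cap W_p|$ and $b(x)=|J\cap W_x|$. For $q\mid d$, let

$$c(p,d)=\sum_{i\in I\cap W_p,\ i+d\in J}\big(1+\mathbf 1[T[i]=P[i+d]]\big).$$

When $q\mid d$, position $i$ is a match if neither $i\in I$ nor $i+d\in J$ holds. It is a mismatch if exactly one of them holds. If both hold, $a+b$ counts the position twice and $c$ subtracts the excess. Therefore

$$H(p,d)=a(p)+b(p+d)-c(p,d)\qquad\text{whenever }q\mid d. \tag{3}$$

Call a start $p$ *heavy* if $a(p)>8k$, and *light* otherwise.

### 4.3 Heavy starts

**Lemma 8.** The goal can be met for all heavy starts in $O(m+k^2)$ time and $O(m)$ space.

*Proof.* Let $I_0$ consist of the $2k$ elements of $I\setminus C$ nearest to $C$ on each side. Let $J_0$ consist of $J\cap C$ and the $7k$ elements of $(J\cap[0,2m))\setminus C$ nearest to $C$ on each side. Where there are fewer, take all. Then $|I_0|\le4k$ and $|J_0|\le20k$.

Suppose that $p$ is heavy, $d\in\mathcal G$ and $H(p,d)\le k$. On one side of $C$, the window $W_p$ contains at least $2k$ elements of $I$. Let $A\subseteq I_0$ be the $2k$ nearest ones on that side. Let $Z\subseteq W_p$ be the smallest interval containing $C\cup A$. Then $|I\cap Z|\le6k$.

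For each $j\in J\cap(Z+d)$, the position $j-d$ is in $I$ or is a mismatch. Hence $|J\cap(Z+d)|\le7k$. The interval $Z+d$ lies in $[0,2m)$ and meets $C$, so $J\cap(Z+d)\subseteq J_0$.

Each $i\in A$ with $i+d\notin J$ is a mismatch. So at least $k$ elements $i\in A$ have $i+d\in J_0$. Thus $d$ has at least $k$ representations as $j-i$ with $(i,j)\in I_0\times J_0$.

At most $80k$ integers have that many representations. Find them by counting all differences in an array, and apply Lemma 6 to each. ∎

## 5. Light starts and the proof of Theorem 1

Assume there is a light start, and let $\Pi$ be the smallest interval containing all of them. Put $I_1=I\cap\bigcup_{p\in\Pi}W_p$. The first and last of these windows cover their union, so $|I_1|\le16k$.

Partition $\Pi$ into *epochs*: maximal intervals on which the set $I\cap W_p$ is constant. Each element of $I_1$ enters and leaves the window at most once, so there are at most $32k+1$ epochs. Within an epoch, $a(p)$ and $c(p,d)$ do not depend on $p$.

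Suppose that $p$ is light, $d\in\mathcal G$ and $H(p,d)\le k$. Each element of $J\cap W_{p+d}$ is aligned with an element of $I$ or causes a mismatch. Hence

$$p+d\in[0,2L)\quad\text{and}\quad b(p+d)\le a(p)+k\le9k. \tag{4}$$

We may therefore assume that some $x\in[0,2L)$ has $b(x)\le9k$. Otherwise there is nothing left to do.

### 5.1 The case $q\mid m$

Here $J$ is $m$-periodic, so $b$ is a constant $b_0\le9k$.

Sweep $p$ through $\Pi$, maintaining $c(p,d)$ for all multiples $d$ of $q$ in $[0,m)$. Inserting or deleting an element of $I\cap W_p$ changes at most $b_0$ counters, which we find from the list $J\cap[0,m)$. There are $O(k^2)$ updates, including initialization.

Each update changes one counter by at most 2. A histogram of the counter values therefore maintains their maximum in $O(1)$ time per update.

Mark $p$ if $a(p)+b_0-\max_dc(p,d)\le k$. By (3), this meets the goal in $O(m+k^2)$ time and $O(m)$ space.

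### 5.2 The case $q\nmid m$: compression

Let $F=\{x:R[x]\ne R[x+m]\}$ and $h=|F\cap[0,q)|$. By (2), $h\ge1$. Define $\varphi:\mathbb Z\to\mathbb Z$ by

$$\varphi(0)=0,\qquad\varphi(x+1)-\varphi(x)=\mathbf 1[x\in F].$$

The map $\varphi$ is nondecreasing and onto, and it satisfies

$$\varphi(x+tq)=\varphi(x)+th\qquad(t\in\mathbb Z). \tag{5}$$

In particular, its fibres are intervals of length at most $q$.

We now use the cyclicity $P[x]=P[x+m]$, which gives two facts.

- If $x\notin F$, then $x\in J$ if and only if $x+m\in J$. Hence $b(x+1)=b(x)$.
- If $x\in F$, then at least one of $x$ and $x+m$ lies in $J$.

By the first fact, $b$ is constant on fibres, so we can define $B$ by $B(\varphi(x))=b(x)$. Since $|b(x+1)-b(x)|\le1$, also $|B(v+1)-B(v)|\le1$.

Let $X$ be the smallest interval that is a union of fibres and contains every $x\in[0,2L)$ with $b(x)\le9k$. Put

$$V=\varphi(X),\qquad J_1=J\cap\bigcup_{x\in X}W_x.$$

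Since $X\subseteq(-q,2L+q)$, we can compute $X$, $V$, $J_1$ and the needed values of $\varphi$ and $B$ in $O(m)$ time.

**Lemma 9.** $|J_1|\le18k$ and $|V|\le18k+1$.

*Proof.* Both endpoints of $X$ have $b\le9k$, and $|X|\le2L+2q\le m$. Their two windows thus cover $\bigcup_{x\in X}W_x$, which proves the first bound.

Next, $|V|-1$ is the number of $x\in F$ with $x,x+1\in X$. For each such $x$, one of $x$ and $x+m$ lies in $J_1$. Distinct $x$ give distinct elements, because $|X|\le m$. ∎

Fix an epoch $E$ and any $p\in E$. Put $\theta_E=k-a(p)$. For $t\in\mathbb Z$ define

$$\gamma_E(th)=\sum_{\substack{(i,j)\in(I\cap W_p)\times J_1\\ j-i=tq}}\big(1+\mathbf 1[T[i]=P[j]]\big),$$

and set $\gamma_E(\delta)=0$ if $h\nmid\delta$. Define $\gamma^*$ in the same way, with $I_1$ in place of $I\cap W_p$. Then

$$\gamma_E\le\gamma^*\ \text{ for every }E,\qquad\sum_\delta\gamma^*(\delta)\le2|I_1||J_1|=O(k^2). \tag{6}$$

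As $h\le q$, these functions are supported on an interval of length $O(m)$. We process the epochs in order and keep $\gamma_E$ in a single array. This takes $O(k^2)$ updates in total.

Let $p\in E$, $t\in\mathbb Z$, $u=\varphi(p)$ and $v=u+th$. By (5), and because $X$ is a union of fibres, $p+tq\in X$ if and only if $v\in V$. In that case $J\cap W_{p+tq}\subseteq J_1$, so $c(p,tq)=\gamma_E(th)$. Equation (3) becomes

$$H(p,tq)=a(p)+B(v)-\gamma_E(v-u). \tag{7}$$

### 5.3 The algorithm for $q\nmid m$

**Step 1.** For each residue $r$ modulo $q$, compute $\beta(r)=\min\{b(x):x\in X,\ x\equiv r\pmod q\}$, with $\min\emptyset=\infty$. Mark each $p\in\Pi$ with $a(p)+\beta(p\bmod q)\le k$. This takes $O(m)$ time.

**Step 2.** For each epoch $E$, cut the interval $\varphi(E)$ into *pieces* of length $\lambda$, the last possibly shorter. For each piece $U$, cut $V$ into blocks $V'$ of length $|U|$, the last possibly shorter. Solve the threshold problem $(U,V',B,\gamma_E,\theta_E)$ for each block. Finally, mark every $p\in E$ for which some call of this epoch returned $\varphi(p)$.

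**Correctness.** Step 1 marks only occurrences, by (3) and $c\ge0$. Step 2 marks only occurrences by (7), since $\gamma_E(v-u)>0$ implies $h\mid v-u$.

Conversely, let $p$ be light, $d\in\mathcal G$ and $H(p,d)\le k$. Then $q\mid d$, and $p+d\in X$ by (4). If $c(p,d)=0$, Step 1 marks $p$. Otherwise Step 2 marks it, by (7).

**Lemma 10.** Let $N_i$ and $w_i$ be the sizes and weights of the calls in Step 2. Then

$$\sum_iN_i=O(M)\qquad\text{and}\qquad\sum_iN_iw_i=O(k^3).$$

*Proof.* We have $\sum_E|\varphi(E)|\le|\Pi|\le m$. So there are at most $32k+1+m/\lambda=O(k+m/k)$ pieces. The calls for one piece $U$ have total size at most $|V|+|U|=O(k)$. This proves the first bound.

For the second bound, fix $\delta$. It contributes to the weight of a call $(U,V')$ only if $U+\delta$ meets $V'$, and then it contributes at most $\gamma^*(\delta)$. For a given piece $U$, this happens for at most two blocks $V'$.

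All pieces $U$ for which $U+\delta$ meets $V$ lie in one interval $Y$ of length $|V|+2\lambda=O(k)$. Since $\varphi$ is monotone, the intervals $\varphi(E)$ become pairwise disjoint when the first point of each is removed. So these pieces have total length at most

$$\sum_E|\varphi(E)\cap Y|\le|Y|+32k+1=O(k).$$

Hence $\delta$ contributes $O(k\,\gamma^*(\delta))$ to $\sum_iN_iw_i$. Summing over $\delta$ and using (6) completes the proof. ∎

**Proof of Theorem 1.** Solve each call by Lemma 5, which applies because $N_i\le\lambda$. By Lemma 10 and Hölder's inequality,

$$\sum_iN_iw_i^{1/3}\le\Big(\sum_iN_i\Big)^{2/3}\Big(\sum_iN_iw_i\Big)^{1/3}=O(M^{2/3}k).$$

Also $\sum_iN_iw_i=O(k^3)$ and $\sum_iN_i\sqrt{N_i\Lambda}=O(M\sqrt{\lambda\Lambda})$. The calls therefore take total time

$$O\big(M+\min\{k^3,\ k(M\Lambda)^{2/3},\ M\sqrt{\lambda\Lambda}\}\big).$$

All other work in the batch takes $O(M)$ time, except for the $\tilde O(m)$ cost of Lemma 7 when $k>m^{2/5}$. In that range, each of the three terms in the minimum is $\Omega(m^{16/15})$, so this cost is absorbed.

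There are $O(n/m)$ batches, each with $O(1)$ groups. Every step uses $O(m)$ space. ∎

## 6. Proof of Theorem 2

We change only the way the threshold problems are solved.

Consider a call $(U,V',B,\gamma,\theta)$ of size $N$. Every $u\in U$ equals $\varphi(p)$ for some start $p$ in the epoch. So (7) and $H\ge k^*$ imply

$$\theta+\gamma(v-u)\le B(v)+\Delta\qquad\text{for all }u\in U,\ v\in V'\text{ with }\gamma(v-u)>0. \tag{8}$$

Build a binary tree of subintervals of $V'$ by repeated halving. *Assign* $\delta$ to each maximal node $Z$ with $Z\subseteq U+\delta$. These nodes partition $(U+\delta)\cap V'$.

The values assigned to the root form an interval of length at most $N$. The values assigned to any other node $Z$ form an interval whose length is that of its sibling, which is at most $|Z|+1$.

Fix a node $Z$ and let $B_Z=\min_{v\in Z}B(v)$. An assigned $\delta$ contributes nothing through $Z$ if $\gamma(\delta)=0$ or $\theta+\gamma(\delta)<B_Z$. For every other assigned $\delta$, (8) gives

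$$B_Z\le\theta+\gamma(\delta)\le B_Z+\Delta.$$

So at most $\Delta+1$ distinct values $\ell=\gamma(\delta)$ remain. For each one that occurs, compute

$$\{v\in Z:B(v)\le\theta+\ell\}-\{\delta\text{ assigned to }Z:\gamma(\delta)=\ell\}$$

by a convolution of length $O(|Z|)$, or $O(N)$ at the root. The union of these sets over all nodes is the answer.

A call now takes $O((\Delta+1)N\log^2(2N))$ time. By Lemma 10, a batch takes $\tilde O((\Delta+1)M)$ time. ∎

If $k^*\ge1$, it can be found by doubling and binary search with the decision algorithm of [2]. Exact circular matching takes linear time [2]. Hence all best matches can be reported in $\tilde O(n+n(k^*)^2/m)$ time.

## 7. Proof of Theorem 3

Apart from $T,P,H,W_p,n,m,k,k^*$, the notation in this section is independent of the earlier sections.

The idea is to encode each vector twice, so that its two copies cancel. Only a gadget cut by the window boundary can then gain from the vector it encodes. The start selects a vector from one set, and the rotation selects a vector from the other.

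**Lemma 11.** Suppose we are given vectors $a_{r,j}$ ($1\le r\le R$, $0\le j<N$) and $b_0,\dots,b_{N-1}$ in $\{0,1\}^D$. Let $\ell=(2D+3)(4D+3)$ and $m\ge3N\ell$. In $O(Rm)$ time we can build a binary instance with pattern length $m$, text length $n=2Rm$ and threshold $k=\Theta(ND)$ such that $k^*\ge k$. Equality holds if and only if some $a_{r,j}$ is orthogonal to some $b_t$.

*Proof.* **Construction.** Put $w=D+1$, $e=2D+1$ and $s=2w+1$. With a bar denoting bitwise complement, define the length-$e$ strings

$$\alpha_{r,j}=a_{r,j}\,\overline{a_{r,j}}\,1,\qquad\beta_t=\overline{b_t}\,1^{D+1}.$$

Each $\alpha_{r,j}$ has exactly $w$ ones. All of them are ones of $\beta_t$ if and only if $a_{r,j}\perp b_t$. Both strings end in 1.

For $y\in\{0,1\}^{2e}$, define the *block*

$$G(y)=1^s\ \ 0^wy[0]0^w\ \ 0^wy[1]0^w\ \cdots\ 0^wy[2e-1]0^w.$$

It consists of $2e+1$ *cells* of length $s$, so its length is $\ell$. The first cell is its *marker*. Set

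$$
\begin{aligned}
P&=\big(G(\beta_0\overline{\beta_0})\cdots G(\beta_{N-1}\overline{\beta_{N-1}})\big)^2\,0^{m-2N\ell},\\
T_0&=G(0^{2e})^N\,0^{m-N\ell},\\
T_r&=G(\alpha_{r,0}\alpha_{r,0})\cdots G(\alpha_{r,N-1}\alpha_{r,N-1})\,0^{m-N\ell}\qquad(1\le r\le R),\\
T&=T_0T_1\,T_0T_2\cdots T_0T_R.
\end{aligned}
$$

The pattern has $|P|_1=2N(s+e)$ ones. Let $k=|P|_1-Ns-w$, which is $\Theta(ND)$.

**Windows.** For a start $p$, define $Y\in\{0,1\}^m$ by $Y[i\bmod m]=T[i]$ for $i\in W_p$. For some $r$, this string is a prefix of $T_r$ followed by the remaining suffix of $T_0$, or the other way round. Thus

$$Y=G(y_0)\cdots G(y_{N-1})\,0^{m-N\ell},$$

where $y_j$ arises from $\alpha_{r,j}\alpha_{r,j}$ by zeroing a prefix or a suffix. Call $y_j$ *whole* if it equals $0^{2e}$ or $\alpha_{r,j}\alpha_{r,j}$. At most one $y_j$ is not whole.

On diagonal $d$, give each position $i$ with $Y[i]=1$ the *gain* $+1$ if $P[i+d]=1$, and $-1$ otherwise. Then $H(p,d)$ equals $|P|_1$ minus the total gain. It suffices to show that the total gain is at most $Ns+w$, and that this value is attainable exactly when an orthogonal pair exists.

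**Gain of one block.** In the periodically extended pattern, the copies of the $2N$-block part are separated by at least $N\ell$ zeros. So the blocks of $Y$ meet at most one copy. We may therefore replace the pattern by a single copy starting at position 0, padded with zeros on both sides, and allow any integer shift $d$.

Cut the padded pattern into cells. Every marker has a cell index divisible by $2e+1$. Every other cell is zero except possibly at its centre. Write $d=sd'+\rho$ with $|\rho|\le w$, and consider a block $G(y)$ of $Y$, with $y$ derived from $\alpha\alpha$.

*Case 1: $2e+1$ does not divide $d'$.* At least $w+1$ positions of the block's marker face a single non-marker cell. At least $w$ of them face zeros, so the marker gains at most $s-2w=1$. Since $y$ has at most $2w$ ones, the block gains at most $2w+1=s$.

*Case 2: $2e+1$ divides $d'$, and either $\rho\ne0$ or the block faces only padding.* All ones of $y$ face zeros, so the block gains at most $s$.

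*Case 3: the block is exactly aligned with a pattern block $G(\beta\overline\beta)$.* The block gains $s+g$, where $g$ is the gain of $y$ against $\beta\overline\beta$. Each of the $w$ ones of $\alpha$ has two copies in $\alpha\alpha$, and these copies have opposite gains. So $g=0$ if $y$ is whole, and $g\le w$ always.

In Case 3, $g=w$ requires that exactly one copy of each 1 of $\alpha$ survives in $y$, and that this copy faces a 1. If a prefix was zeroed, every such sole survivor is a second copy. This is impossible, because $\alpha$ ends in 1 and $\overline\beta$ ends in 0. If a suffix was zeroed, every sole survivor is a first copy. Then all ones of $\alpha$ are ones of $\beta$, so the two vectors are orthogonal.

**Total gain.** Every whole block gains at most $s$, and the remaining block, if any, gains at most $s+w$. So the total is at most $Ns+w$, with equality only if an orthogonal pair exists.

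Conversely, suppose $a_{r,j}\perp b_t$. Choose the window inside $T_0T_r$ for which $y_j=\alpha_{r,j}0^e$, and take $d=((t-j)\bmod N)\,\ell$. All $N$ blocks fall under Case 3. Block $j$ gains $s+w$ and every other block gains $s$. ∎

**Proof of Theorem 3.** Suppose such an algorithm exists, and assume $\varepsilon<1$. Take two sets of $z$ vectors of dimension $D=\lceil c\log z\rceil$. Put

$$\eta=1+\nu-\mu,\qquad N=\lceil z^{1/\eta}\rceil,\qquad R=\lceil z/N\rceil,\qquad m=\max\{3N\ell,\lceil N^\mu\rceil\}.$$

Pad both sets to size $RN$ by repeating vectors. Split the second set into $R$ groups of size $N$, and apply Lemma 11 to the first set and each group.

Each instance has $k\le k^*$, $k=N^{1+o(1)}$, $m=N^{\mu+o(1)}$ and $n=N^{\nu+o(1)}$. Building and solving all $R$ instances takes time

$$R\,\big(RN^\mu+(RN^2)^{1-\varepsilon}\big)N^{o(1)}\le z^{2-\delta+o(1)},\qquad\delta=\frac{\min\{2-\mu,\ 2\varepsilon\}}{\eta}>0.$$

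Since $\delta$ does not depend on $c$, this contradicts OVH. ∎
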